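\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\tP}{\widetilde P}
\newcommand{\U}{\mathrm U}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Optimal Interior Regularity for Geometrically-Natural Elliptic Operators with Critical Sobolev-Type Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study interior regularity for elliptic systems of any order whose leading coefficients have $s$ derivatives in $L^p$, measured in a Besov or Triebel-Lizorkin space, and whose other coefficients lose one derivative per order. Holst, Maxwell and Tsogtgerel treated the H\"older continuous case $s>n/p$. We reach the scale-invariant case $s=n/p$, where the coefficients can be discontinuous. For every $s\ge n/p$ we show that regularity holds in exactly those spaces on which the operators act, and we identify these spaces. The one excluded coefficient space is $B^{n/p,p}_\infty$, for which regularity fails, as it does for $s<n/p$. When $s=n/p$ we also prove that estimates which are uniform over a bounded family of operators at one interior point of the range are uniform at every interior point.
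\end{abstract}

\section{Introduction}

The natural differential operators of a rough Riemannian metric have rough coefficients, and constructions in general relativity and conformal geometry depend on how much elliptic theory survives for them. If the metric has $s$ derivatives in $L^p$ on an $n$-dimensional domain, the borderline is $s=n/p$. There the norm is scale invariant and the metric need not be continuous. This case is met in practice: weak immersions of finite scale-invariant curvature energy induce metrics in $L^\infty\cap H^{n/2,2}$ \cite{LanA}. In this paper we determine the range of interior regularity down to and including the borderline.

Above the borderline, Holst, Maxwell and Tsogtgerel \cite{HMT} proved interior regularity for systems of any order with coefficients in $H^{s,p}$, $W^{s,p}$, $F^{s,p}_q$ or $B^{s,p}_q$. They assume that $s>n/p$, that $1<p,q<\infty$, and that solutions are measured in spaces of the same type. Their rescaling argument gains a positive power of the radius, and this gain disappears at $s=n/p$. See \cite{Mar,Tay} for the related theory of nonsmooth pseudodifferential operators.

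At the borderline the leading coefficients have vanishing mean oscillation, which gives $L^p$ estimates at one level of differentiability \cite{CFL,DK}. Results that use the derivatives of the coefficients are known for particular operators of first and second order:
\begin{itemize}
\item \cite{Mir}: $W^{2,2}$ estimates for scalar equations with $W^{1,n}$ coefficients.
\item \cite{CFMOZ,BCO,DGW}: the planar Beltrami equation with coefficient in $W^{s,2/s}$, $0<s\le1$, including the failure of regularity at the top endpoint.
\item \cite{BCGOP}: scalar divergence form equations with coefficients in $B^{s,n/s}_q$, $0<s<1$. The Triebel-Lizorkin analogue is left there as a question.
\item \cite{LanA}: divergence form equations with coefficients in $L^\infty\cap W^{k,n/k}$, in Sobolev spaces of positive and negative integer order.
\item \cite{LanB}: $W^{1,a}$ and $W^{k+1,a}$ estimates for coercive second-order divergence form systems, with constants that depend on the critical norm of the coefficients and not on their modulus of mean oscillation.
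\end{itemize}

Our main result, Theorem \ref{thm:main}, establishes interior regularity for elliptic systems of any order whenever $s\ge n/p$, apart from the coefficient space $B^{n/p,p}_\infty$. It contains the regularity theorems of \cite{HMT}, and it answers the question of \cite{BCGOP} for linear equations. Besov and Triebel-Lizorkin spaces can be mixed freely. The fine parameters, and the Lebesgue parameters of Besov spaces, may equal $1$ or $\infty$.

Theorem \ref{thm:sharp} is the converse: every condition that we place on the solution spaces is necessary, including those on fine parameters. Proposition \ref{prop:examples} shows that the condition on the coefficient space cannot be relaxed. Finally, Theorem \ref{thm:uniform} takes up the question of uniformity raised in \cite{LanB}. It gives uniform interior estimates for any order and for fractional and negative differentiability, and it replaces coercivity by a uniform estimate in any single space.

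We do not treat boundary value problems, quasi-normed spaces, or $F^{s,p}_q$ with $p=1,\infty$. Thus the boundary estimates of \cite{LanA,LanB} are not contained in our results. Neither are the explicit constants and the unbounded skew-symmetric coefficients of \cite{LanB}.

\subsection{Coefficient regularity structure}

We consider operators
\begin{equation}\label{eq:L}
Lu=\sum\partial_\beta\bigl(c^{\alpha\beta}\partial_\alpha u\bigr),\qquad |\alpha|\ge d_0,\quad |\beta|\ge d_1,\quad |\alpha|+|\beta|\le d,
\end{equation}
where $c^{\alpha\beta}$ has $s-(d-|\alpha|-|\beta|)$ derivatives in $L^p$ and the leading coefficients are bounded. When $d_1=0$, the Leibniz rule shows that this is the class of \cite{HMT}. The index $d_1$ records divergence structure. For instance, the conformal Laplacian of a metric $g$ has $d_0=d_1=0$, whereas $\sqrt g\,\Delta_g$ has $d_0=d_1=1$.

Our results are easiest to state for Bessel potential spaces. Suppose the coefficients are modeled on $H^{s,p}$ with $s=n/p$. Then the operators map $H^{\sigma,a}$ to $H^{\sigma-d,a}$ if and only if
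\begin{equation}\label{eq:bessel}
d-d_1-s\le\sigma\le s+d_0\qquad\text{and}\qquad d-d_1-n<\sigma-\frac na<d_0 .
\end{equation}
If $L$ is elliptic, if $u$ lies locally in any one of these spaces, and if $Lu\in H^{\sigma-d,a}_\loc$ with $(\sigma,a)$ satisfying \eqref{eq:bessel}, then $u\in H^{\sigma,a}_\loc$. For $\sqrt g\,\Delta_g$ with $g,g^{-1}\in L^\infty\cap H^{n/2,2}$, the $L^2$-based range is $|\sigma-1|<n/2$.

\subsection{Parametrix estimates}

We obtain smallness from high frequencies in place of small balls. The ingredients are:
\begin{enumerate}
\item Bony's decomposition of products \cite{Bony}, with a remainder that is small at high frequencies even at the endpoints of the range (Theorem \ref{thm:mult}).
\item A parametrix built from the unsmoothed symbol frozen at the base point, in the manner of \cite{CFL} (Proposition \ref{prop:parametrix}).
\item An a priori estimate in the sum of the initial and target spaces, uniform in the weight given to each summand (Proposition \ref{prop:compact}). This takes the place of a bootstrap through intermediate spaces.
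\end{enumerate}
For the uniform estimates we observe that a critical norm can be concentrated at only boundedly many frequencies. We then conjugate the operator, as in the Combes--Thomas method \cite{CT}, by a Fourier multiplier that is constant near those frequencies.

\subsection{Multiplication}

Boundedness of products in these spaces has been studied thoroughly \cite{ST,Joh,RS}, and much of our description of the mapping range can be extracted from that work. We need smallness as well as boundedness, so we give complete proofs of sufficiency and necessity in Appendices \ref{app:mult} and \ref{app:nec}.

\section{Coefficients in Besov and Triebel-Lizorkin Spaces}

Let $\theta$ be smooth, radial and nonincreasing, with $\theta=1$ on $B_1$ and $\theta=0$ outside $B_2$. Put $\psi(\xi)=\theta(\xi)-\theta(2\xi)$, $\psi_0=\theta$, and $\psi_j=\psi(2^{-j}\,\cdot)$ for $j\ge1$. Let $P_j=\psi_j(D)$, with $P_j=0$ for $j<0$, and set
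\[
P_{\le j}=\sum_{i\le j}P_i,\qquad P_{>j}=I-P_{\le j},\qquad \tP_j=P_{j-1}+P_j+P_{j+1}.
\]
A \textbf{Sobolev-type space} with parameters $(\sigma,a,b)$ is either $X=B^{\sigma,a}_b(\R^n)$ with $1\le a,b\le\infty$, or $X=F^{\sigma,a}_b(\R^n)$ with $1<a<\infty$ and $1\le b\le\infty$. Its norm is $\|v\|_X=\|(P_jv)\|_{[X]}$, where $\|(f_j)\|_{[X]}$ is the norm of $(2^{j\sigma}f_j)$ in $\ell^b(L^a)$ or $L^a(\ell^b)$ respectively. Recall that $H^{\sigma,a}=F^{\sigma,a}_2$.

We write $X^\mu$ for the space of the same type with parameters $(\sigma+\mu,a,b)$. We write $X^*$ for the one with parameters $(-\sigma,a^*,b^*)$, where stars denote conjugate exponents. We say $X$ \textbf{embeds locally} in $Y$ if $\phi X\subset Y$ for every test function $\phi$. Finally, $\|v\|_{-N}$ is the norm in $H^{-N,2}$, and
\[
M_jf=k_j*|f|,\qquad k_j(x)=2^{jn}(1+2^j|x|)^{-n-2}.
\]
Functions take values in complex vectors or matrices.

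\begin{proposition}\label{prop:facts}
Let $X$ be a Sobolev-type space with parameters $(\sigma,a,b)$.
\begin{enumerate}
\item\label{f:max} The map $(f_j)\mapsto(M_jf_j)$ is bounded on $[X]$. Hence $\|\sum P_jf_j\|_X\lesssim\|(f_j)\|_{[X]}$, and likewise with $P_j$ replaced by a sum of boundedly many neighboring projections.
\item\label{f:dual} The pairing $\langle f,g\rangle=\sum_j\int P_jf\,\tP_jg$ is bounded on $X\times X^*$, and $\|f\|_X\lesssim\sup|\langle f,g\rangle|$, the supremum being over Schwartz functions $g$ with $\|g\|_{X^*}\le1$.
\item\label{f:fatou} A distributional limit $v$ of a sequence bounded by $A$ in $X$ satisfies $\|v\|_X\lesssim A$. Multiplication by a test function $\phi$ has norm $\lesssim\|\phi\|_{C^k}$ on $X$, for some $k=k(X)$.
\item\label{f:embed} If $a_2<a<a_1$ and $\sigma_i-n/a_i=\sigma-n/a$, then for all fine parameters $b,b'$,
\[
B^{\sigma,a}_b\subset B^{\sigma_1,a_1}_b,\qquad F^{\sigma_2,a_2}_{b'}\subset F^{\sigma,a}_b,\qquad B^{\sigma_2,a_2}_a\subset F^{\sigma,a}_b\subset B^{\sigma_1,a_1}_a .
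\]
\item\label{f:local} Let $E$ have parameters $(s,p,q)$ and put $\tau_E(a)=\min(s,\,s-n/p+n/a)$. Then $E$ embeds locally in $X$ if $\sigma<\tau_E(a)$, and does not if $\sigma>\tau_E(a)$.
\item\label{f:tails} If $v$ is supported in a fixed compact set $K$, then for all $N,M\ge0$ and every multi-index $\mu$,
\[
|\partial_\mu P_jv(x)|\lesssim 2^{j(N+n+|\mu|)}\bigl(1+2^j\dist(x,K)\bigr)^{-M}\|v\|_{-N}.
\]
In particular $\|P_{\le J}v\|_X\lesssim2^{JN_1}\|v\|_{-N}$ for some $N_1=N_1(N,X)$.
\end{enumerate}
\end{proposition}

Part \ref{f:max} is Young's inequality for Besov spaces. For Triebel-Lizorkin spaces it is the Fefferman--Stein inequality, with $b=1$ following from $b=\infty$ by duality. Part \ref{f:dual} follows from part \ref{f:max} and H\"older's inequality, and part \ref{f:tails} follows from the decay of the kernel of $P_j$. The last two inclusions of part \ref{f:embed} are due to Franke \cite{Fra} and Jawerth \cite{Jaw}. The rest can be found in \cite{Tri,RS}.

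\subsection{Mapping properties}

Throughout, $\Omega\subset\R^n$ is open and $E$ is a Sobolev-type space with parameters $(s,p,q)$, $s>0$. We call $E$ \textbf{admissible} if $s>n/p$, or if $s=n/p$ and $E\ne B^{n/p,p}_\infty$. We fix integers $d\ge1$ and $d_0,d_1\ge0$ with $d_0+d_1\le d$. For a term of \eqref{eq:L} we write $m=d-|\alpha|-|\beta|$.

\begin{defn}
The class $\cL^d_{d_0,d_1}(E;\Omega)$ consists of the operators \eqref{eq:L} with square matrix coefficients $c^{\alpha\beta}\in E^{-m}_\loc(\Omega)$ that are locally bounded when $m=0$. Such an operator is \textbf{elliptic} if its symbol
\[
\ell(x,\xi)=\sum_{m=0}c^{\alpha\beta}(x)(i\xi)^{\alpha+\beta}
\]
satisfies $|\ell(x,\xi)^{-1}|\le C_K|\xi|^{-d}$ for all $\xi\neq0$ and almost every $x$ in each compact $K\subset\Omega$.
\end{defn}

\begin{defn}\label{def:compat}
Suppose $s\ge n/p$. A Sobolev-type space $Z$ with parameters $(\tau,a,b)$ is \textbf{subordinate} to $E$ if $E$ embeds locally in $Z$ and, when $s=n/p$, the following also hold:
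\begin{itemize}
\item If $\tau=n/a$, then $Z=B^{n/a,a}_1$.
\item If $\tau=s<n/a$ and $Z$ is a Besov space, then $b\le r$, where $1/r=1/a-s/n$.
\end{itemize}
It is \textbf{strictly subordinate} if $\tau<\tau_E(a)$. A space $X$ is (strictly) \textbf{compatible} with $\cL^d_{d_0,d_1}(E;\Omega)$ if both $X^{-d_0}$ and $(X^{d_1-d})^*$ are (strictly) subordinate to $E$.
\end{defn}

If $Z$ is subordinate, then $Z^{-\mu}$ is strictly subordinate for $\mu>0$. For Bessel potential spaces with $s=n/p$, compatibility is exactly \eqref{eq:bessel}. For $s>n/p$ it says that locally $E^{d_0}\subset X\subset(E^{d_1-d})^*$, and the compatible indices of \cite{HMT} satisfy these inclusions with $d_1=0$. The fine parameter conditions for a local embedding with $\tau=s$ are listed in Lemma \ref{lem:edge}.

Define the paraproduct
\[
T_cv=\sum_lP_l\bigl(P_{\le l-4}c\cdot v\bigr).
\]
Only the projections $P_kv$ with $|k-l|\le2$ contribute to the $l^{\rm th}$ term. So on any Sobolev-type space $Z$,
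\begin{equation}\label{eq:T}
\|T_cv\|_{Z^{-m}}\lesssim\Bigl\|\Bigl(2^{-lm}|P_{\le l-4}c|\sum_{|k-l|\le2}|P_kv|\Bigr)_l\Bigr\|_{[Z]}.
\end{equation}
The next theorem is proved in Appendix \ref{app:mult}.

\begin{theorem}\label{thm:mult}
Let $E$ be admissible, let $m\ge0$ be an integer, and let $Z$ and $(Z^{-m})^*$ be subordinate to $E$. Suppose $c\in E^{-m}$ is supported in a fixed compact set. For $v\in Z$ the product $cv=\lim_Jc\,P_{\le J}v$ exists as a distribution, and $\phi(cv)=(\phi c)v=c(\phi v)$ for test functions $\phi$. The remainder $R_cv=cv-T_cv$ satisfies
\[
\|R_c\|_{Z\to Z^{-m}}\lesssim\|c\|_{E^{-m}},\qquad \lim_{J\to\infty}\|P_{>J}R_cP_{>J}\|_{Z\to Z^{-m}}=0 .
\]
\end{theorem}

\begin{proposition}\label{prop:mapping}
If $E$ is admissible and $X$ is compatible, then multiplication by $c^{\alpha\beta}$ is continuous $X^{-|\alpha|}_\loc(\Omega)\to X^{|\beta|-d}_\loc(\Omega)$. Hence every $L\in\cL^d_{d_0,d_1}(E;\Omega)$ is continuous $X_\loc(\Omega)\to X^{-d}_\loc(\Omega)$.
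\end{proposition}
\begin{proof}
Cut off $c=c^{\alpha\beta}$ and apply Theorem \ref{thm:mult} with $Z=X^{-|\alpha|}$. The paraproduct is bounded by \eqref{eq:T}. Indeed, $2^{-lm}\|P_{\le l-4}c\|_{L^\infty}$ is controlled by $\|c\|_{L^\infty}$ if $m=0$, and by $\|c\|_{E^{-m}}$ if $m\ge1$.
\end{proof}

\subsection{Parametrix estimates}\label{sec:param}

Let $E$ be admissible, let $L$ be elliptic, and fix an open set $V\Subset\Omega$. After multiplying the coefficients by a cutoff equal to $1$ near $\overline V$, we may regard $L$ as an operator on $\R^n$ with compactly supported coefficients.

By Proposition \ref{prop:facts}, $E$ embeds locally in $B^{n/\rho,\rho}_{\bar q}$ for some finite $\bar q$ and some finite $\rho>n$. We take $\rho>p$ if $s=n/p$. With $\lambda=\min(n/\rho,1-n/\rho)$, put
\[
\varepsilon_i=\sum_{\alpha,\beta}2^{i(n/\rho-m)}\|P_ic^{\alpha\beta}\|_{L^\rho},\qquad \delta_j=\sum_i2^{-\lambda|i-j|}\varepsilon_i .
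\]
Then $(\delta_j)\in\ell^{\bar q}$, with norm controlled by the norms of the coefficients. In particular $\delta_j\to0$. Define
\[
\omega_j(y)=\sum_{m=0}\ \sum_{|l-j|\le1}\int k_j(x-y)\,\bigl|c^{\alpha\beta}(x)-P_{\le l-4}c^{\alpha\beta}(y)\bigr|\,dx+\sum_{m\ge1}2^{-jm}\bigl|P_{\le j-4}c^{\alpha\beta}(y)\bigr|,
\]
where the outer sums run over the terms of $L$.

\begin{lemma}\label{lem:omega}
For $\rho\le t\le\infty$ we have $\|\omega_j\|_{L^t}\lesssim2^{-jn/t}\delta_j$.
\end{lemma}
\begin{proof}
Bernstein's inequality gives $\|P_ic^{\alpha\beta}\|_{L^t}\lesssim2^{i(m-n/t)}\varepsilon_i$. Summing over $i\le j$ handles the terms with $m\ge1$. For $m=0$ write $c=c^{\alpha\beta}$, and add and subtract $P_{\le l-4}c(x)$ in the integrand. The $L^t$ norm of the integral is then at most a constant times
\[
2^{jn(1/\rho-1/t)}\|P_{>l-4}c\|_{L^\rho}+2^{-j}\|\nabla P_{\le l-4}c\|_{L^t}
\lesssim2^{-jn/t}\Bigl(\sum_{i>l-4}2^{(j-i)n/\rho}\varepsilon_i+\sum_{i\le j}2^{(i-j)(1-n/t)}\varepsilon_i\Bigr).\qedhere
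\]
\end{proof}

\begin{proposition}\label{prop:parametrix}
There are operators $Q$, $G$ and $S$, given by formulas that do not depend on the space, such that
\begin{equation}\label{eq:param}
v=QLv+Gv+Sv
\end{equation}
for $v$ in any compatible space $X$. They have the following properties.
\begin{enumerate}
\item $Q:X^{-d}\to X$ is bounded, and $P_{>J+3}Q=P_{>J+3}QP_{>J}$.
\item $G:X\to X$ is bounded, and $\|P_{>J}GP_{>J}\|_{X\to X}\to0$ as $J\to\infty$.
\item $\|Sv\|_X\lesssim\|v\|_{-N}$ for every $N$, if $v$ is supported in a fixed compact subset of $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $j\ge1$ and almost every $x\in V$, let $\Gamma_{x,j}$ be the convolution kernel of the multiplier $\ell(x,\cdot)^{-1}\psi_j$. For $x\notin V$ put $\Gamma_{x,j}=0$. Ellipticity and the boundedness of the leading coefficients give, uniformly in $x$,
\[
|\partial_\mu\Gamma_{x,j}(y)|\lesssim2^{j(n+|\mu|-d)}(1+2^j|y|)^{-M}
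\]
for all $\mu$ and $M$. Define
\[
Qf=\sum_{j\ge1}\tP_jq_j,\qquad q_j(x)=(\Gamma_{x,j}*f)(x).
\]
Since $|q_j|\lesssim2^{-jd}M_j\tP_jf$, the operator $Q$ is bounded. The identity in part 1 follows from the frequency supports.

Let $T=\sum_{m=0}\partial_\beta T_{c^{\alpha\beta}}\partial_\alpha$ and put $e_j(x)=1_V(x)P_jv(x)-(\Gamma_{x,j}*Tv)(x)$. For $x\in V$, the value $P_jv(x)$ is obtained by applying the constant coefficient operator $\ell(x,D)$ to $v$, convolving with $\Gamma_{x,j}$, and evaluating at $x$. Hence, with $\hat v_j=\sum_{|k-j|\le3}P_kv$,
\[
e_j(x)=\sum_{m=0}\sum_{|l-j|\le1}\int(P_l\partial_\beta\Gamma_{x,j})(x-y)\bigl[c^{\alpha\beta}(x)-P_{\le l-4}c^{\alpha\beta}(y)\bigr]\partial_\alpha\hat v_j(y)\,dy .
\]
The product of the kernel of $\tP_j$ at $z-x$ and $(P_l\partial_\beta\Gamma_{x,j})(x-y)$ is $O\bigl(2^{-j|\alpha|}k_j(z-y)k_j(x-y)\bigr)$. Integrating first in $x$, we find
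\begin{equation}\label{eq:freeze}
|\tP_je_j|\lesssim\sum_\alpha2^{-j|\alpha|}M_j\bigl(\omega_j\,\partial_\alpha\hat v_j\bigr).
\end{equation}
Set
\[
G_0v=\sum_{j\ge1}\tP_je_j,\qquad G=G_0-Q(L-T),\qquad Sv=P_0v+\sum_{j\ge1}\tP_j(1_{\R^n\setminus V}P_jv).
\]
Then \eqref{eq:param} follows from $v=\sum\tP_jP_jv$. Part 3 follows from Proposition \ref{prop:facts}(\ref{f:tails}).

By \eqref{eq:freeze} and Lemma \ref{lem:omega}, $G_0$ is bounded and $\|G_0P_{>J}\|\lesssim\sup_{j\ge J-3}\delta_j$. Moreover,
\begin{equation}\label{eq:L-T}
L-T=\sum_{m\ge1}\partial_\beta T_{c^{\alpha\beta}}\partial_\alpha+\sum_{m\ge0}\partial_\beta R_{c^{\alpha\beta}}\partial_\alpha .
\end{equation}
The first sum obeys the same bounds as $G_0$, now from $X$ to $X^{-d}$, by \eqref{eq:T} and Lemma \ref{lem:omega}. Theorem \ref{thm:mult} applies to the second. Together with part 1, this proves part 2.
\end{proof}

\subsection{Interior elliptic estimates}

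Fix two compatible spaces $X$ and $Y$. For $t\ge1$ we use Peetre's $K$-functional
\[
\|v\|_{t,\mu}=\inf\bigl\{t\|v_0\|_{X^\mu}+\|v_1\|_{Y^\mu}:v=v_0+v_1\bigr\}.
\]
An operator bound that holds in both the $X$ and the $Y$ scale holds for these norms, uniformly in $t$. If $v\in X$, then $\|v\|_{t,0}$ is finite for each $t$. If it stays bounded as $t\to\infty$, then $v\in Y$ with a comparable bound, by Proposition \ref{prop:facts}(\ref{f:fatou}).

\begin{proposition}\label{prop:compact}
Let $K\subset V$ be compact and let $N\ge0$. There are $C$, $J_0$ and $N_1$ such that for all $t\ge1$, all $J\ge J_0$, and all $v\in X$ supported in $K$,
\begin{equation}\label{eq:compact}
\|v\|_{t,0}\le C\bigl(\|P_{>J}Lv\|_{t,-d}+2^{JN_1}\|v\|_{-N}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $J'=J+3$. By Proposition \ref{prop:parametrix},
\[
v=P_{>J'}QP_{>J}Lv+P_{>J'}GP_{>J'}v+\bigl(P_{\le J'}v+P_{>J'}GP_{\le J'}v+P_{>J'}Sv\bigr).
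\]
For large $J$ the second term has norm at most $\frac12\|v\|_{t,0}$, and it can be absorbed. The term in parentheses has $Y$ norm $O(2^{JN_1}\|v\|_{-N})$ by Proposition \ref{prop:facts}(\ref{f:tails}).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $E$ be admissible, let $L\in\cL^d_{d_0,d_1}(E;\Omega)$ be elliptic, and let $X$ and $Y$ be compatible. If $u\in X_\loc(\Omega)$ and $Lu\in Y^{-d}_\loc(\Omega)$, then $u\in Y_\loc(\Omega)$. Moreover, if $\phi,\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\supp\phi$, then for every $N\ge0$,
\begin{equation}\label{eq:main}
\|\phi u\|_Y\le C\bigl(\|\chi Lu\|_{Y^{-d}}+\|\chi u\|_{-N}\bigr),
\end{equation}
with $C$ independent of $u$.
\end{theorem}
\begin{proof}
Choose $V\supset\supp\chi$, and let $A$ be the sum in parentheses in \eqref{eq:main}. It is finite when $N$ is large. Pick cutoffs $\phi_0,\phi_1,\dots$ supported in one compact set $K$ on which $\chi=1$. We require that $\phi_0=1$ on $\supp\phi$, that $\phi_{i+1}=1$ near $\supp\phi_i$, and that $\|\phi_i\|_{C^k}\lesssim_k2^{ik}$. Put $u_i=\phi_iu$. Then
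\[
Lu_i=\phi_iLu+\sum\partial_\beta\bigl(c^{\alpha\beta}[\partial_\alpha,\phi_i]u_{i+1}\bigr)+\sum[\partial_\beta,\phi_i]\bigl(c^{\alpha\beta}\partial_\alpha u_{i+1}\bigr).
\]
Below, $N_2$ is a large integer depending only on $N$, $d$ and the spaces.

By Proposition \ref{prop:mapping}, the first sum has $\|\cdot\|_{t,-d}$ norm at most a constant times $2^{iN_2}\|u_{i+1}\|_{t,-1}$. Splitting at frequency $2^J$ gives
\[
\|u_{i+1}\|_{t,-1}\lesssim2^{-J}\|u_{i+1}\|_{t,0}+2^{JN_1}\|u_{i+1}\|_{-N}.
\]
The second sum has $\|\cdot\|_{t,1-d}$ norm at most a constant times $2^{iN_2}\|u_{i+1}\|_{t,0}$. Applying $P_{>J}$ and measuring in $\|\cdot\|_{t,-d}$ gains a factor $2^{-J}$. After enlarging $N_2$, inequality \eqref{eq:compact} therefore yields
\[
\|u_i\|_{t,0}\le C2^{iN_2-J}\|u_{i+1}\|_{t,0}+C2^{iN_2+JN_1}A\qquad(J\ge J_0).
\]
Let $N_3=N_2(1+N_1)$. Take $J=iN_2+J_1$, where $J_1\ge J_0$ is so large that $C2^{-J_1}\le2^{-N_3-1}$. Then
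\[
\|u_i\|_{t,0}\le2^{-N_3-1}\|u_{i+1}\|_{t,0}+C'2^{iN_3}A .
\]
Since $\|u_i\|_{t,0}\lesssim t2^{iN_2}\|\chi u\|_X$, iteration gives $\|u_0\|_{t,0}\le2C'A$. The constant does not depend on $t$, and we conclude by letting $t\to\infty$.
\end{proof}

For example, take $d=2$, $d_0=d_1=1$ and $E=F^{s,n/s}_q$ with $0<s<1$. Then $H^{1,a}$ is compatible for $1<a<\infty$, and $F^{1+s,a}_q$ is compatible for $1<a<n/s$. So for a weak solution of $\operatorname{div}(A\nabla u)=\operatorname{div}f$ with $A\in L^\infty\cap E$ elliptic, $f\in F^{s,a}_q$ implies $\nabla u\in F^{s,a}_q$ locally. This is the linear case of the question in \cite{BCGOP}.

\section{Sharpness of the Hypotheses}

We say that $\cL^d_{d_0,d_1}(E;\Omega)$ \textbf{acts on} $X$ if, for each of its operators and each compact $K\subset\Omega$, we have $\|Lv\|_{X^{-d}}\lesssim\|v\|_X$ for test functions $v$ supported in $K$. The following converse to Theorem \ref{thm:mult} is proved in Appendix \ref{app:nec}.

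\begin{theorem}\label{thm:mult-nec}
Let $Z$ have parameters $(\tau,a,b)$, and suppose
\begin{equation}\label{eq:M}
\|cv\|_Z\lesssim\bigl(\|c\|_E+\|c\|_{L^\infty}\bigr)\|v\|_Z
\end{equation}
for all test functions $c,v$ supported in some ball. If $s\ge n/p$, then $Z$ is subordinate to $E$. If $s<n/p$, then $\tau\le0$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $X$ and $Y$ be Sobolev-type spaces and let $\Omega$ be nonempty.
\begin{enumerate}
\item If $E$ is admissible, then $\cL^d_{d_0,d_1}(E;\Omega)$ acts on $X$ if and only if $X$ is compatible.
\item Let $E$ be admissible, let $X$ be compatible, and let $Y$ embed locally in $X$. The implication
\[
u\in X_\loc(\Omega),\quad Lu\in Y^{-d}_\loc(\Omega)\quad\Longrightarrow\quad u\in Y_\loc(\Omega)
\]
holds for every elliptic system in the class if and only if $Y$ is compatible.
\item If $s<n/p$ and $d_0+d_1<d$, then the class acts on no Sobolev-type space.
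\end{enumerate}
\end{theorem}
\begin{proof}
The ``if'' statements are Proposition \ref{prop:mapping} and Theorem \ref{thm:main}.

Suppose the scalar operators of the class act on $X$. Fix concentric balls $B\Subset B'\Subset\Omega$ and let $k\in\{d_0,d-d_1\}$. Apply the closed graph theorem and the uniform boundedness principle on the Banach space of $c\in E\cap L^\infty$ supported in $\overline B$. We obtain
\[
\|\partial_\beta(c\,\partial_\alpha v)\|_{X^{-d}}\lesssim\bigl(\|c\|_E+\|c\|_{L^\infty}\bigr)\|v\|_X
\]
for $|\alpha|=k$, $|\beta|=d-k$ and $v\in C_c^\infty(B')$.

The derivatives can be removed from this estimate. If $g$ is supported in $\overline B$, then $\|g\|_{X^{-k}}\lesssim\sum_{|\beta|=d-k}\|\partial_\beta g\|_{X^{-d}}$. This is clear for $P_{>0}g$. For $P_0g$, use that every smooth function agrees near $\overline B$ with $\partial_1^{d-k}$ of a test function. Similarly, each $w\in C_c^\infty(B)$ equals $\sum_{|\alpha|=k}\partial_\alpha v_\alpha$ near $\overline B$, with $v_\alpha\in C_c^\infty(B')$ and $\|v_\alpha\|_X\lesssim\|w\|_{X^{-k}}$. To see this, apply Fourier multipliers to $P_{>0}w$, integrate $P_0w$ in $x_1$, and cut off.

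Hence \eqref{eq:M} holds for $X^{-d_0}$ and for $X^{d_1-d}$. By Proposition \ref{prop:facts}(\ref{f:dual}) it holds for $(X^{d_1-d})^*$ on a smaller ball. Theorem \ref{thm:mult-nec} now gives part 1. It also gives part 3, because the orders of differentiability of $X^{-d_0}$ and $(X^{d_1-d})^*$ add up to $d-d_0-d_1$.

For part 2, let $L_0$ be the $d^{\rm th}$ power of the Euclidean Hodge--Dirac operator. Let $L_1$ be any scalar operator of the class, applied componentwise. The triangular system
\[
L(u_1,u_2)=(L_0u_1+L_1u_2,\ L_0u_2)
\]
is elliptic and belongs to the class. Given $u_2\in Y$ with compact support in $\Omega$, put $u_1=-L_0^{-1}P_{>0}L_1u_2\in X$. Then $L(u_1,u_2)=(P_0L_1u_2,L_0u_2)\in Y^{-d}_\loc$. The assumed implication gives $u_1\in Y_\loc(\Omega)$, and hence $L_1u_2\in Y^{-d}$. By the closed graph theorem $L_1$ acts on $Y$. So $Y$ is compatible by the first part of the proof.
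\end{proof}

The classical examples of Gilbarg--Serrin \cite{GS} and Meyers \cite{Mey} show that admissibility is needed, even for operators with no lower order terms.

\begin{proposition}\label{prop:examples}
Let $n\ge2$, let $0\in\Omega$, and suppose $E$ is not admissible. For $(d_0,d_1)=(2,0)$ and for $(d_0,d_1)=(1,1)$, there is a scalar elliptic $L\in\cL^2_{d_0,d_1}(E;\Omega)$ that acts on every $H^{d_0,a}$, $1<a<\infty$, and a solution of $Lu=0$ that lies in $H^{d_0,a}_\loc$ for some of these $a$ but not for all.
\end{proposition}
\begin{proof}
Let $A=I+\kappa\,x\otimes x/|x|^2$ with $\kappa>-1$. It is homogeneous of degree zero and smooth away from the origin. Hence it lies locally in $B^{n/p,p}_\infty$, and so in $E$. Fix $0<\gamma<1$.

If $1+\kappa=(n-1)/(1-\gamma)$, then $u=|x|^\gamma$ solves $A^{ij}\partial_i\partial_ju=0$. It lies in $H^{2,a}_\loc$ exactly when $a<n/(2-\gamma)$. If $(1+\kappa)\gamma(\gamma+n-2)=n-1$, then $u=x_1|x|^{\gamma-1}$ solves $\operatorname{div}(A\nabla u)=0$. It lies in $H^{1,a}_\loc$ exactly when $a<n/(1-\gamma)$.
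\end{proof}

The second example also shows that the value $q=\infty$ must be removed from the linear statement in Theorem 2 of the arXiv version of \cite{BCGOP}.

\section{Uniform Estimates for Critical Coefficients}

Suppose now that $E$ is admissible and $s=n/p$. The constant in \eqref{eq:main} was obtained from the rate at which $\delta_j\to0$, and the norms of the coefficients do not control this rate. Some further hypothesis is needed for uniformity. For example, let $n\ge3$ and $E=H^{2,n/2}$. The operators $-\Delta-n(n-2)\lambda^2(1+\lambda^2|x|^2)^{-2}$ have uniformly bounded coefficient norms. They annihilate the functions $\lambda^{(n-2)/2}(1+\lambda^2|x|^2)^{(2-n)/2}$, which tend to zero as $\lambda\to\infty$ in $L^2_\loc$ but not in $H^{1,2}_\loc$. We show that such an obstruction is present either throughout the interior of the range or nowhere in it.

A family $\mathcal F\subset\cL^d_{d_0,d_1}(E;\Omega)$ of elliptic operators is \textbf{bounded} if the following are bounded over $\mathcal F$ on each compact subset of $\Omega$: the $E^{-m}$ norms of the coefficients, the $L^\infty$ norms of the leading coefficients, and the ellipticity constants. In this section all implicit constants are independent of $L\in\mathcal F$. The operator bounds in Propositions \ref{prop:mapping} and \ref{prop:parametrix} have this property, although the limit in the latter need not be uniform.

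We say that $\U(X)$ holds if, for every compact $K\subset\Omega$ and every $N$,
\[
\|v\|_X\lesssim\|Lv\|_{X^{-d}}+\|v\|_{-N}\qquad\text{for all $L\in\mathcal F$ and all $v\in X$ supported in $K$.}
\]
By Proposition \ref{prop:facts}(\ref{f:tails}), it is equivalent to have $\|v\|_{X^{-1}}$ as the last term.

\begin{lemma}\label{lem:horizontal}
If $X=B^{\sigma,a}_b$ and $X'=B^{\sigma',a}_{b'}$ are strictly compatible, then $\U(X)$ implies $\U(X')$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ such that $B^{\mu,a}_1$ is strictly compatible for all $\mu$ in the interval
$I=[\min(\sigma,\sigma')-2\eta,\ \max(\sigma,\sigma')+2\eta]$.
Boundedness of $L$ on these spaces gives
\begin{equation}\label{eq:blocks}
\|P_iLP_k\|_{L^a\to L^a}\lesssim2^{id}2^{(k-i)\mu}\qquad(\mu\in I).
\end{equation}
Let $D\ge1$ and $\epsilon>0$ be constants to be chosen, and let $\mathcal B=\{k:\delta_k>\epsilon\}$. Since $(\delta_k)$ is bounded in $\ell^{\bar q}$, the set $\mathcal B$ has $O(\epsilon^{-\bar q})$ elements.

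Fix $j_0\ge0$ and put $\bar w_j=2^{j\sigma'-\eta|j-j_0|}$. Define $w_0=\bar w_0$ and
\[
\frac{w_{j+1}}{w_j}=\begin{cases}2^\sigma&\text{if }\dist(j,\mathcal B)\le D+1,\\ \bar w_{j+1}/\bar w_j&\text{otherwise.}\end{cases}
\]
Only boundedly many ratios have been changed, so $w_j\sim\bar w_j$, with constants depending on $D$ and $\epsilon$ but not on $L$ or $j_0$. Let $W=\sum_jw_j2^{-j\sigma}P_j$. Since consecutive weights are comparable,
\[
\|WP_jg\|_{L^a}\sim w_j2^{-j\sigma}\|P_jg\|_{L^a},
\]
with constants independent of $D$ and $\epsilon$.

We estimate $\beta_{ik}=w_k^{-1}2^{i(\sigma-d)}\|P_i[L,W]P_k\|_{L^a\to L^a}$. Apply \eqref{eq:blocks} to the two terms of the commutator separately, with $\mu$ an endpoint of $I$. This gives $\beta_{ik}\lesssim2^{-\eta|i-k|}$.

Now suppose $|i-k|\le D$. If $k\in\mathcal B$, the symbol of $W$ takes a single value on the supports of $\psi_i$ and $\psi_k$, so $\beta_{ik}=0$. If $k\notin\mathcal B$, then in the block $P_i[c^{\alpha\beta},W]P_k$ we may replace $c^{\alpha\beta}$ by $c'=P_{\le k+D+2}c^{\alpha\beta}$, and $W$ by $W'=W\sum_{|l-k|\le D+1}P_l$. The kernel $\kappa$ of $W'$ satisfies
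\[
\int(1+2^k|y|)|\kappa(y)|\,dy\le C_Dw_k2^{-k\sigma}.
\]
Also $\|c'\|_{L^\infty}\le C_D2^{km}\delta_k$ if $m\ge1$, and $\|\nabla c'\|_{L^\infty}\le C_D2^k\delta_k$ if $m=0$. In either case $[c',W']$ has norm at most $C_D2^{k(m-\sigma)}w_k\epsilon$ on $L^a$. Thus $\beta_{ik}\le C_D\epsilon$.

Write $v=\sum_kP_k\tP_kv$. Schur's test gives
\begin{equation}\label{eq:comm}
\|[L,W]v\|_{X^{-d}}\le C\bigl(2^{-\eta D}+C_D\epsilon\bigr)\|Wv\|_X .
\end{equation}

Let $v\in X'$ be supported in $K$, so that $Wv\in X$. Take $V\supset K$ and $\zeta\in C_c^\infty(V)$ equal to $1$ near $K$. We have $w_j\lesssim2^{-\eta j_0}2^{j(\sigma'+\eta)}$. So for large $N'$, Proposition \ref{prop:facts}(\ref{f:tails}) gives
\[
\|(1-\zeta)Wv\|_X+\|\zeta Wv\|_{-N'}\lesssim2^{-\eta j_0}\|v\|_{-N}.
\]
Apply $\U(X)$ to $\zeta Wv$. Choose $D$ and then $\epsilon$ so that the commutator \eqref{eq:comm} can be absorbed. The result is
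\[
\|Wv\|_X\lesssim\|WLv\|_{X^{-d}}+2^{-\eta j_0}\|v\|_{-N}.
\]
Since $w_j\sim\bar w_j$, it follows that
\[
2^{j_0\sigma'}\|P_{j_0}v\|_{L^a}\lesssim\sum_j2^{-\eta|j-j_0|}2^{j(\sigma'-d)}\|P_jLv\|_{L^a}+2^{-\eta j_0}\|v\|_{-N}.
\]
Taking the $\ell^{b'}$ norm in $j_0$ proves $\U(X')$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $X_i=B^{\sigma_i,a_i}_b$, $i=1,2$, be strictly compatible, with $1<a_1,a_2,b<\infty$ and
\[
\sigma_1-n/a_1=\sigma_2-n/a_2,\qquad0\le1/a_2-1/a_1\le1/\rho .
\]
If $Y$ is compatible and $X_2\subset Y\subset X_1$, then $\U(X_1)$ and $\U(Y)$ are equivalent.
\end{lemma}
\begin{proof}
We first show that $G:X_1\to X_2$ is bounded. For $G_0$ and the paraproducts in \eqref{eq:L-T}, use \eqref{eq:freeze}, \eqref{eq:T}, H\"older's inequality, and Lemma \ref{lem:omega} with $1/t=1/a_2-1/a_1$. For the remainders, use the decomposition \eqref{eq:trich} and apply \eqref{eq:gain} to $\Pi^3_c$ and, on the dual spaces, to $\Pi^{-4}_c$.

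Let $v\in Y$ be supported in a compact set $K\subset V$. By \eqref{eq:param},
\begin{equation}\label{eq:down}
\|v\|_Y\lesssim\|Lv\|_{Y^{-d}}+\|v\|_{X_1}+\|v\|_{-N}.
\end{equation}
Since $Y^{-d}\subset X_1^{-d}$, this shows that $\U(X_1)$ implies $\U(Y)$.

For the converse, note that the transposes $L^t$ form a bounded family in $\cL^d_{d_1,d_0}(E;\Omega)$. The reflexive spaces $(X_i^{-d})^*$ are strictly compatible with this class. Transposing the identity \eqref{eq:param} for $L^t$, we obtain
\[
f=LQ'f+G'f+S'f,
\]
where $Q':X_1^{-d}\to X_1$ and $G':X_1^{-d}\to X_2^{-d}$ are bounded.

Let $v\in X_1$ be supported in $K$, put $f=Lv$, and choose $\zeta$ as in the previous proof. Since $f$ is supported in $K$, the decay of the kernels of $P_j$ and $\Gamma_{x,j}$ shows that $S'f$ and $(1-\zeta)Q'f$ are Schwartz functions, with seminorms controlled by $\|f\|_{X_1^{-d}}$. The function $z=v-\zeta Q'f$ satisfies
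\[
Lz=G'f+S'f+L\bigl((1-\zeta)Q'f\bigr),\qquad\text{so}\qquad\|Lz\|_{Y^{-d}}\lesssim\|f\|_{X_1^{-d}}.
\]
Theorem \ref{thm:main} gives $z\in Y$. For large $N$, $\U(Y)$ then gives $\|z\|_Y\lesssim\|f\|_{X_1^{-d}}+\|v\|_{-N}$. Since $v=z+\zeta Q'f$, this proves $\U(X_1)$.
\end{proof}

\begin{theorem}\label{thm:uniform}
Let $E$ be admissible with $s=n/p$, and let $\mathcal F$ be a bounded family of elliptic operators. Suppose $\U(X)$ holds for one strictly compatible space $X$ with Lebesgue parameter in $(1,\infty)$. Let $Y$ be a compatible space with parameters $(\sigma,a,b)$, $1<a<\infty$, such that
\[
\sigma>d-d_1-s\qquad\text{and}\qquad d-d_1-n<\sigma-\frac na<d_0 .
\]
Then \eqref{eq:main} holds in $Y$ with a constant independent of $L\in\mathcal F$.
\end{theorem}
\begin{proof}
The strictly compatible pairs $(\sigma,1/a)$ with $1<a<\infty$ form an open convex set. Any two of its points are joined within it by finitely many moves, each either at fixed $a$ or a short move at fixed $\sigma-n/a$. By Lemmas \ref{lem:horizontal} and \ref{lem:diagonal}, $\U$ holds either for all the corresponding Besov spaces or for none. By Proposition \ref{prop:facts}(\ref{f:embed}), a strictly compatible Triebel-Lizorkin space lies between two Besov spaces as in Lemma \ref{lem:diagonal}. Hence $\U$ holds for all strictly compatible spaces with $1<a<\infty$.

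If $Y$ is not strictly compatible, then $\sigma-d_0=s<n/a$. Let $1/r=1/a-s/n$. Take $a_1\in(a,r)$ close to $a$, and let $X_1=B^{\sigma_1,a_1}_{b_1}$ with $\sigma_1-n/a_1=\sigma-n/a$. Here $b_1=b$ if $Y$ is a Besov space, and $b_1=a$ otherwise. Then $X_1$ is strictly compatible and contains $Y$.

We claim that $G:X_1\to Y$ is bounded. Every term except those involving $\Pi^3_{c^{\alpha\beta}}$ with $|\alpha|=d_0$ is estimated as in Lemma \ref{lem:diagonal}. The target $X_2$ is $Y$ itself in the Besov case, and otherwise $B^{\sigma_2,a_2}_a\subset Y$ with $a_2<a$ close to $a$. For the remaining terms use \eqref{eq:edge}, together with the embedding $X_1^{-d_0}\subset F^{0,r}_1$, which holds because $b_1\le r$. So \eqref{eq:down} applies, and $\U(Y)$ holds in this case too.

It remains to localize. For small $\eta>0$ the space $Y^{-\eta}$ is compatible. So for $v$ supported in $K$ and any $J_1\ge0$,
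\[
\|P_{\le J}Lv\|_{Y^{-d}}\lesssim2^{J\eta}\|v\|_{Y^{-\eta}}\lesssim2^{-J_1\eta}\|v\|_Y+2^{(J+J_1)N_1}\|v\|_{-N}.
\]
Fix $J_1$ large. Combined with $\U(Y)$, this gives \eqref{eq:compact} for $X=Y$ with uniform constants. We already know that $u\in Y_\loc$, and the proof of Theorem \ref{thm:main} with $X=Y$ now gives a uniform constant in \eqref{eq:main}.
\end{proof}

If $d_0=d_1=d/2$, then $H^{d/2,2}$ is strictly compatible, and a uniform G\aa rding inequality gives $\U(H^{d/2,2})$. This covers coercive divergence form systems of any even order. The theorem also applies without divergence structure. For instance, real uniformly elliptic operators $c^{ij}\partial_i\partial_j$ in the plane satisfy $\U(H^{2,2})$ by Bernstein's classical estimate.

\appendix
\section{Multiplication}\label{app:mult}

We prove Theorem \ref{thm:mult}, beginning with the marginal embeddings. Let $g_1,\dots,g_N$ be test functions and put
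\begin{equation}\label{eq:osc}
c=\sum_{i=1}^N2^{-j_is}g_i(x)\exp\bigl(\sqrt{-1}\,2^{j_i}x_1\bigr).
\end{equation}
Let $j_1$ and the gaps $j_{i+1}-j_i$ tend to infinity. Then $P_{j_i}c$ is the $i^{\rm th}$ summand and all other projections vanish, up to rapidly decreasing errors. Hence $\|c\|_{L^\infty}\to0$, and for every $Z$ with $s$ derivatives,
\begin{equation}\label{eq:osc-limit}
\|c\|_Z\to\|(g_i)\|_{[Z^{-s}]} .
\end{equation}

\begin{lemma}\label{lem:edge}
Let $Z$ have parameters $(s,a,b)$ with $a\le p$, and let $1/r=1/a-1/p$. The following are equivalent.
\begin{enumerate}
\item $E$ embeds locally in $Z$.
\item $\|c\|_Z\lesssim\|c\|_E+\|c\|_{L^\infty}$ for test functions $c$ supported in some ball.
\item $q\le b$. In addition, $q\le p$ if $E$ is a Besov space and $Z$ a Triebel-Lizorkin space, and $a\le b$ in the opposite case.
\item $\|(hf_j)\|_{[Z]}\le\|h\|_{L^r}\|(f_j)\|_{[E]}$ for all $h$ and $(f_j)$.
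\end{enumerate}
\end{lemma}
\begin{proof}
The closed graph theorem shows that 1 implies 2. Assume 2. By \eqref{eq:osc-limit}, $\|(g_i)\|_{[Z^{-s}]}\lesssim\|(g_i)\|_{[E^{-s}]}$. Taking all the $g_i$ equal gives $q\le b$. Taking bumps of height $1$ with disjoint supports of measure comparable to $1/N$ gives $1\lesssim N^{1/q-1/p}$ in the first mixed case, and $N^{1/b-1/a}\lesssim1$ in the second. So 3 holds.

Statement 4 follows from 3 by the inequalities of H\"older and Minkowski. Finally, 1 follows from 4 by taking $h$ to be the indicator of a large ball and using Proposition \ref{prop:facts}(\ref{f:tails}) outside it.
\end{proof}

It suffices to treat scalar $c$. Put $\tilde c_j=\sum_{i=j-3}^{j+5}P_ic$ and
\[
\Pi^\nu_cv=\sum_jP_j\bigl(\tilde c_j\,P_{\le j+\nu}v\bigr),\qquad\nu\in\{3,-4\}.
\]

\begin{lemma}\label{lem:Pi}
Let $E$ be admissible, let $Z$ be subordinate to $E$, and let $c\in E^{-m}$ be supported in a fixed compact set. Then $\|\Pi^\nu_c\|_{Z\to Z^{-m}}\lesssim\|c\|_{E^{-m}}$, and $\|\Pi^\nu_cP_{>J}\|_{Z\to Z^{-m}}\to0$ as $J\to\infty$.
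\end{lemma}
\begin{proof}
Let $Z$ have parameters $(\tau,a,b)$, let $\kappa=s-n/p$, and normalize $\|c\|_{E^{-m}}=1$. We estimate $\Pi^\nu_cv'$ for $v'=P_{>J}v$. The choice $J=-1$ gives the operator bound. Only $P_kv'$ with $k\ge J$, and $\tilde c_j$ with $j\ge J-3$, contribute.

\textbf{Case: $\tau<\tau_E(a)$.} Put $e_j=2^{j(n/p-m)}\|\tilde c_j\|_{L^p}$, so that $e_j\lesssim2^{-j\kappa}$. Suppose $0\le1/a_2-1/a_1\le1/p$ and $\tau_1-n/a_1=\tau_2-n/a_2$, and let $p'=\max(p,a_2)$. Use H\"older's inequality with $\tilde c_j$ in $L^{p'}$, and then Bernstein's inequality on each factor. This gives
\begin{equation}\label{eq:block}
2^{j(\tau_2-m)}\|\tilde c_jP_kv'\|_{L^{a_2}}\lesssim e_j\,2^{(j-k)(\tau_2-n/p')}\,2^{k\tau_1}\|P_kv'\|_{L^{a_1}} .
\end{equation}

If $\kappa>0$, take $a_1=a_2=a$ and $\tau_1=\tau_2=\tau$. Since $\tau-n/p'<\kappa$, the right side is $O(2^{-j\eta}\|v\|_Z)$ for some $\eta>0$ and all $k\le j+3$. Both claims follow by summing.

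If $\kappa=0$ and $\tau_2<\min(s,n/a_2)=n/p'$, then Young's inequality for sequences gives, for every $b'$,
\begin{equation}\label{eq:gain}
\|\Pi^\nu_cv'\|_{B^{\tau_2-m,a_2}_{b'}}\lesssim\Bigl(\sup_{j\ge J-3}e_j\Bigr)\|v\|_{B^{\tau_1,a_1}_{b'}} .
\end{equation}
We may assume that $e_j\to0$. This is true if $E$ is a Besov space, since then $q<\infty$. Otherwise replace $E$ by the larger space $B^{n/\bar p,\bar p}_p$, with $\bar p>p$ close to $p$. If $Z$ is a Besov space, apply \eqref{eq:gain} with $a_1=a_2=a$. If it is a Triebel-Lizorkin space, take $a_2<a<a_1$ close to $a$ and $b'=a$, and use Proposition \ref{prop:facts}(\ref{f:embed}).

In the two remaining cases $\tau=\tau_E(a)$. Put $h=\sum_k|P_kv'|$, so that
\[
\|\Pi^\nu_cv'\|_{Z^{-m}}\lesssim\|(h\tilde c_j)_{j\ge J-3}\|_{[Z^{-m}]} .
\]

\textbf{Case: $a\ge p$ and $\tau=\kappa+n/a$.} The local embedding gives $\|c\|_{Z^{-m}}\lesssim1$. If $\kappa>0$, then $\|h\|_{L^\infty}\lesssim2^{-J\kappa}\|v\|_Z$. If $\kappa=0$, then $Z=B^{n/a,a}_1$. Hence $\|h\|_{L^\infty}\lesssim\|v\|_Z$, and the tails of $(\tilde c_j)$ tend to zero in $[Z^{-m}]$.

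\textbf{Case: $a<p$ and $\tau=s$.} With $1/r=1/a-1/p$, Lemma \ref{lem:edge} gives
\begin{equation}\label{eq:edge}
\|\Pi^\nu_cv'\|_{Z^{-m}}\lesssim\|h\|_{L^r}\,\|(\tilde c_j)_{j\ge J-3}\|_{[E^{-m}]} .
\end{equation}
If $\kappa>0$, Bernstein's inequality gives $\|h\|_{L^r}\lesssim2^{-J\kappa}\|v\|_Z$. If $\kappa=0$, then $Z\subset F^{0,r}_1$ by Definition \ref{def:compat} and Proposition \ref{prop:facts}(\ref{f:embed}). So $\|h\|_{L^r}=\|v'\|_{F^{0,r}_1}\lesssim\|v\|_Z$. The last factor in \eqref{eq:edge} tends to zero when $q<\infty$.

There remains $\kappa=0$ and $q=\infty$. Then $E=F^{s,p}_\infty$ by admissibility, and $b=\infty$ by Lemma \ref{lem:edge}. So $Z=F^{s,a}_\infty$ by Definition \ref{def:compat}. The function $g=\sup_j2^{j(s-m)}|\tilde c_j|$ lies in $L^p$, and for any $\Lambda>0$,
\[
\|\Pi^\nu_cv'\|_{Z^{-m}}\lesssim\|gh\|_{L^a}\le\Lambda\|h\|_{L^a}+\|g1_{g>\Lambda}\|_{L^p}\|h\|_{L^r}
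\lesssim\bigl(\Lambda2^{-Js}+\|g1_{g>\Lambda}\|_{L^p}\bigr)\|v\|_Z .
\]
Let $J\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Since $(Z^{-m})^*$ is subordinate to $E$, we have $\varphi c\in Z^*$ for every Schwartz function $\varphi$. Hence $\langle c\,P_{\le J}v,\varphi\rangle\to\langle v,\varphi c\rangle$, which defines $cv$. Multiplication by a test function is symmetric for the pairing of $Z$ with $Z^*$. Indeed, one of the two fine parameters is finite, so one argument is the norm limit of its smooth truncations. The identities involving $\phi$ follow.

Next, $R_cv=\sum_lP_l(P_{>l-4}c\cdot v)$. In the $l^{\rm th}$ term write $v=P_{\le l+3}v+\sum_{k\ge l+4}P_kv$. By the frequency supports, $P_ic$ contributes to the first part only if $i\le l+5$. It contributes to the $k^{\rm th}$ term of the second part only if $|i-k|\le2$. Therefore
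\begin{equation}\label{eq:trich}
R_cv=\Pi^3_cv+\sum_kP_{\le k-4}(\tilde c_kP_kv)=\Pi^3_cv+(\Pi^{-4}_c)^tv .
\end{equation}
This computation is valid for $P_{\le J}v$, and it passes to the limit when tested against a Schwartz function.

Apply Lemma \ref{lem:Pi} to $\Pi^3_c:Z\to Z^{-m}$ and to $\Pi^{-4}_c:(Z^{-m})^*\to Z^*$. By Proposition \ref{prop:facts}(\ref{f:dual}), both terms of \eqref{eq:trich} are bounded from $Z$ to $Z^{-m}$. Moreover, the norms of $\Pi^3_cP_{>J}$ and $P_{>J}(\Pi^{-4}_c)^t$ tend to zero.
\end{proof}

\section{Necessity of the Multiplication Conditions}\label{app:nec}

We prove Theorem \ref{thm:mult-nec}. We may assume that the ball is centered at the origin. Taking $v=1$ on a smaller ball in \eqref{eq:M} gives
\begin{equation}\label{eq:M1}
\|c\|_Z\lesssim\|c\|_E+\|c\|_{L^\infty}
\end{equation}
for test functions $c$ supported there.

\textbf{Case: $s>n/p$.} Here $E\subset L^\infty$. Inequality \eqref{eq:M1}, together with translation, mollification and Proposition \ref{prop:facts}(\ref{f:fatou}), shows that $E$ embeds locally in $Z$.

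\textbf{Case: $s<n/p$.} Suppose $\tau>0$. Let $v=g(x/\delta)$ for a nonzero test function $g$, and let $c=v\exp(\sqrt{-1}\,2^jx_1)$. Keep $\mu=2^j\delta$ large and fixed, and let $j\to\infty$. By scaling, $\|c\|_E\le C_\mu\delta^{n/p-s}\to0$, $\|c\|_{L^\infty}\lesssim1$, and $\|v\|_Z\lesssim\delta^{n/a-\tau}$. On the other hand,
\[
\|cv\|_Z\ge2^{j\tau}\|P_j(cv)\|_{L^a}\gtrsim\mu^\tau\delta^{n/a-\tau}.
\]
This contradicts \eqref{eq:M} when $\mu$ is large.

\textbf{Case: $s=n/p$.} Fix a test function $\eta$ with many vanishing moments, such that $\eta(0)\ne0$ and $(\psi(D)\eta)(0)\ne0$. Put $\eta_{j,y}(x)=\eta(2^j(x-y))$. For a space $X$ with parameters $(\sigma,a,b)$, let $\hat b=b$ in the Besov case and $\hat b=a$ otherwise. For distinct $j_1,\dots,j_N\ge0$ and arbitrary points $y_i$,
\begin{equation}\label{eq:bumps}
\Bigl\|\sum_{i=1}^N2^{-j_i(\sigma-n/a)}\eta_{j_i,y_i}\Bigr\|_X\lesssim N^{1/\hat b}.
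\end{equation}
For Besov spaces this follows from $\|P_k\eta_{j,y}\|_{L^a}\lesssim2^{-M|k-j|}2^{-jn/a}$ with $M$ large. For Triebel-Lizorkin spaces it then follows from Proposition \ref{prop:facts}(\ref{f:embed}).

Testing \eqref{eq:M1} with \eqref{eq:osc} gives $\tau\le s$, and testing it with $\eta_{j,0}$ gives $\tau\le n/a$. If both inequalities are strict, then $Z$ is strictly subordinate. Two possibilities remain.

Suppose $\tau=s<n/a$. By \eqref{eq:M1} and Lemma \ref{lem:edge}, $E$ embeds locally in $Z$. Use \eqref{eq:osc} with $N=1$ in \eqref{eq:M}. By \eqref{eq:osc-limit}, $\|gv\|_{L^a}\lesssim\|g\|_{L^p}\|v\|_Z$ for all test functions $g$ supported in the ball. Hence $\|v\|_{L^r}\lesssim\|v\|_Z$, where $1/r=1/a-s/n$. Apply this to a sum as in \eqref{eq:bumps} with disjoint supports. We find $N^{1/r}\lesssim N^{1/\hat b}$, so $b\le r$ if $Z$ is a Besov space.

Suppose $\tau=n/a$, so that $a\ge p$ and $Z\subset B^{0,\infty}_\infty$. Take $c=\eta_{j,0}$ in \eqref{eq:M}. Since $P_j(cv)(0)\to v(0)\,(\psi(D)\eta)(0)$ as $j\to\infty$, we obtain $|v(0)|\lesssim\|v\|_Z$. Apply this to a sum as in \eqref{eq:bumps} with all $y_i=0$. We find $N\lesssim N^{1/\hat b}$, and therefore $Z=B^{n/a,a}_1$.

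Finally, let $c=\sum_{i=1}^N\eta_{j_i,y_i}$ with distinct points $y_i$ and large distinct $j_i$, so that the supports are disjoint and $|P_{j_i}c(y_i)|\gtrsim1$. By \eqref{eq:M1} and \eqref{eq:bumps},
\[
N\lesssim\|c\|_{B^{0,\infty}_1}\lesssim\|c\|_Z\lesssim N^{1/\hat q}+1 .
\]
Thus $\hat q=1$, which means $E=B^{n/p,p}_1$. This space embeds in $Z$, so $Z$ is subordinate to $E$. \qed

\end{document}
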